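\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\def\ot{\otimes}
\def\HH{\mathrm{HH}}
\def\H{\mathrm{H}}
\def\Hom{\mathrm{Hom}}
\def\id{\mathrm{id}}
\def\tr{\mathrm{tr}}
\def\Z{\mathcal{Z}}
\def\LL{\mathcal{L}}
\def\sD{\mathsf{D}}
\def\sd{\mathsf{d}}
\def\hb{\mathsf{b}}
\def\bl{\boldsymbol{\lambda}}
\def\cl#1{{\langle #1\rangle}}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}

\title[Monogenic extensions of arbitrary algebras]{The cohomology of monogenic extensions of arbitrary algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the absolute Hochschild cohomology ring of a monogenic extension $K[x,\alpha,\delta]/\cl f$ by an explicit complex of cochains of $K$ and an explicit product, with no hypothesis on the algebra $K$. We apply this to all finite-dimensional pointed Hopf algebras of rank one in positive characteristic. In particular we settle the modular case proposed by Burciu and Witherspoon.
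\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $k$ be a field, $G$ a finite group, $\chi\colon G\to k^\times$ a character with kernel $N$, and $g_1\in G$ a central element such that $\chi(g_1)$ has order $n\ge2$. For $\beta\in k$, let $A$ be the algebra generated by $k[G]$ and $x$ with relations
\[
xg=\chi(g)gx\quad(g\in G),\qquad x^n=\beta(g_1^n-1),
\]
where $\chi^n=1$ is required if $\beta(g_1^n-1)\ne0$. These are the rank one Hopf algebras of Krop and Radford \cite{KR}. When $|G|$ is invertible in $k$, the ring $\HH^*(A)$ was found by Burciu and Witherspoon \cite{BW} for $\beta=0$, and by Farinati, Guccione and Guccione \cite{FGG} for all $\beta$. At the end of \cite[Section 3]{BW} the case in which the characteristic divides $|G|$ is proposed as a further problem, and we know of no solution. The method of \cite{FGG} does not reach it. That method computes the cohomology of an extension $K[x,\alpha]/\cl f$ \emph{relative to $K$}, and needs $K$ to be separable in order to obtain the absolute one. Moreover, in positive characteristic there are two more types of pointed rank one Hopf algebras \cite{Sc}, whose presentations involve a skew derivation.

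\smallskip

Here we drop separability and allow the derivation. Let $K$ be any algebra over a commutative ring, $\alpha$ any endomorphism of $K$ and $\delta$ any $\alpha$-derivation. Let $B=K[x,\alpha,\delta]$, so that $x\lambda=\alpha(\lambda)x+\delta(\lambda)$. Take $f=\sum_{i=0}^nf_ix^i\in B$, with $f_n=1$ and $n\ge2$, such that
\begin{equation}\label{hyp}
fx=xf\qquad\text{and}\qquad f\lambda=\alpha^n(\lambda)f\quad\text{for all }\lambda\in K,
\end{equation}
and put $A=B/Bf$. The extensions of \cite{FGG} are those with $\delta=0$. Our main result (Theorems~\ref{complex} and~\ref{cup}) is that $\HH^*(A)$ is the cohomology of a sum of twisted Hochschild complexes of $K$, whose differential has only three components, and that the cup product is given on it by a closed formula.

\smallskip

For the Hopf algebras above, over any field, this gives the following. If $x^n=0$, then
\[
\HH^*(A)\cong\bigl(\HH^*(k[N])[t]\bigr)^{G/N}\ot\Lambda(\xi),\qquad |t|=2,\ |\xi|=1,\ g\cdot t=\chi(g)^nt.
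\]
Otherwise, put $z=g_1^n$. Then $\HH^*(A)$ is the cohomology ring of the differential graded algebra
\[
C^*(N,k[N])[t]\ot\Lambda(\xi),\qquad \sd\varphi=\hb\varphi-t\,\iota_z\varphi,\quad \sd\xi=(z-1)t,
\]
where $\hb$ is the coboundary of group cohomology and $\iota_z$ inserts $z$ among the arguments. From this we obtain each $\HH^i(A)$ in terms of ordinary group cohomology, and a presentation of the ring when $N$ is abelian. We also treat the two further types of \cite{Sc}. For one subfamily of the second type our answer is an explicit double complex with its product, which we do not reduce to ordinary group cohomology. We do not compute the Gerstenhaber bracket.

\smallskip

Several ingredients are borrowed. The relative periodic resolution, its contraction and the shape of the product of odd classes come from \cite{FGG}, which extends \cite{B}; see \cite{BR} for commutative complete intersections. Passing from $B$ to $A$ through a homotopy for $f$ is the idea of Shamash and Eisenbud \cite{Sh,E}. Related resolutions appear in \cite{GG} for $B$ itself, and in \cite{M} for modules when $f=x^n$. The resolution of \cite{CGGV} covers more general crossed products, but it uses all tensor powers of $A/K$ and recursively defined differentials. Differentials of the form $\hb-t\iota_c$ are familiar from curved algebras \cite{CT}, and the effect of a central element on group homology from \cite{Bu}.

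\smallskip

Section~1 collects the identities we need, and Section~2 builds the resolution. Section~3 contains the general theorems and a reduction for extensions of the form $x^n=c$. Section~4 translates these results into group cohomology, Section~5 goes through the rank one Hopf algebras, and Section~6 works out a modular example.

\section{Preliminaries}

In Sections 1--3, $k$ is a commutative ring, $\ot$ means $\ot_k$, and $\H^*(A,M)$ is the cohomology of the Hochschild cochain complex of the $k$-algebra $A$. We write $\overline K=K/k1$, and $\Z(K)$ for the center of $K$.

Comparing leading coefficients shows that \eqref{hyp} holds if and only if $Bf$ is a two-sided ideal and $\alpha(f_{n-1})=f_{n-1}$. Since $f$ is monic, $1,x,\dots,x^{n-1}$ is a left $K$-basis of $A$, and the equality $fb=\nu(b)f$ defines an algebra endomorphism $\nu$ of $B$. It restricts to $\alpha^n$ on $K$ and fixes $x$ and $f$. Hence it fixes each $f_i$.

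Put $w(2m)=mn$, $w(2m+1)=mn+1$ and $\alpha_r=\alpha^{w(r)}$. For $r\ge0$, let $F_r$ be the $B$-bimodule with one generator $e_r$ and relations $e_r\lambda=\alpha_r(\lambda)e_r$ for $\lambda\in K$. Objects with a negative index are zero. Whenever the products make sense, we write
\[
T(u)=\sum_i\sum_{j+l=i-1}f_i\,x^jux^l,\qquad T(u,v)=\sum_i\sum_{j+l+q=i-2}f_i\,x^jux^lvx^q.
\]
We omit the symbol $\ot_B$ in elements of $F_i\ot_BF_j$.

\begin{lem}\label{basic}
There are bimodule maps $d\colon F_r\to F_{r-1}$ and $\Delta_{ij}\colon F_{i+j}\to F_i\ot_BF_j$ given by
\[
de_{2m+1}=xe_{2m}-e_{2m}x,\quad de_{2m+2}=T(e_{2m+1}),\quad
\Delta_{ij}e_{i+j}=\begin{cases}e_ie_j&\text{if $ij$ is even,}\\ T(e_i,e_j)&\text{if $ij$ is odd.}\end{cases}
\]
They satisfy $d^2e_r=fe_{r-2}-e_{r-2}f$ and
\begin{equation}\label{diag}
\Delta_{ij}\,d=(d\ot1)\Delta_{i+1,j}+(-1)^i(1\ot d)\Delta_{i,j+1}.
\end{equation}
\end{lem}

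\begin{proof}
The maps $be_rb'\mapsto\nu(b)e_{r+2}b'$ and
\[
be_ib'e_jb''\mapsto\nu(b)e_{i+2}b'e_jb'',\qquad be_ib'e_jb''\mapsto\nu(b)e_i\nu(b')e_{j+2}b''
\]
are well defined. As $\nu$ fixes $x$ and the coefficients of $f$, they carry each identity to be proved to the same identity with an index raised by $2$. So only the lowest indices of each parity need attention.

Since $(x+e_1)\lambda=\alpha(\lambda)(x+e_1)+\delta(\lambda)$, there is an algebra map from $B$ to the tensor algebra of $F_1$ over $B$ that fixes $K$ and sends $x$ to $x+e_1$. It sends $f$ to $f+T(e_1)+T(e_1,e_1)+\cdots$. Apply it to \eqref{hyp}. The second equality shows that $de_2$ and $\Delta_{11}$ are well defined; for $de_1$ and the other $\Delta_{ij}$ this is immediate. The first equality gives, in degrees one and two,
\[
xT(e_1)-T(e_1)x=fe_1-e_1f,\qquad xT(e_1,e_1)-T(e_1,e_1)x=T(e_1)e_1-e_1T(e_1).
\]
These are the formula for $d^2e_3$ and the case $i=j=1$ of \eqref{diag}. The formula for $d^2e_2$ and the cases $(0,0)$, $(0,1)$, $(1,0)$ of \eqref{diag} follow by substituting the telescoping sum $\sum_{j+l=i-1}x^j(xe_0-e_0x)x^l=x^ie_0-e_0x^i$.
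\end{proof}

\section{The resolution}

Let $R_s=K\ot\overline K^{\ot s}\ot A$ be the normalized bar resolution of the left $K$-module $A$. Its elements are written $\lambda_0[\lambda_1|\cdots|\lambda_s]a$, its differential is $\partial$, and its augmentation $\varepsilon\colon R\to A$ is taken to be zero in positive degrees. Let $R'\subseteq R$ be spanned by the elements with $\lambda_0=1$. The usual contraction $\sigma(\lambda_0[\bl]a)=[\lambda_0|\bl]a$ takes values in $R'$ and vanishes on $R'$. Hence
\begin{equation}\label{inj}
\text{if $y\in R'$, $\partial y=0$ and $\varepsilon y=0$, then $y=0$.}
\end{equation}
A dot denotes concatenation of brackets.

As a right $k[x]$-module $B=K\ot k[x]$. So, with $\overline B=B/k[x]$,
\[
R_s=B\ot_{k[x]}\overline B\ot_{k[x]}\cdots\ot_{k[x]}\overline B\ot_{k[x]}A,
\]
and $R$ is also the normalized bar resolution of the left $B$-module $A$ relative to $k[x]$. Thus $R$ is a complex of $(B,A)$-bimodules, and
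\begin{equation}\label{xact}
x[\lambda_1|\cdots|\lambda_s]=[\alpha\lambda_1|\cdots|\alpha\lambda_s]x+\sum_{i=1}^s[\alpha\lambda_1|\cdots|\alpha\lambda_{i-1}|\delta\lambda_i|\lambda_{i+1}|\cdots|\lambda_s].
\end{equation}
Because $f$ commutes with $x$ and $\nu(x)=x$, we may define $h\colon R_s\to R_{s+1}$ by $h=\sum_{i=0}^s(-1)^ih_i$, where
\[
h_i(b_0\ot\cdots\ot b_{s+1})=\nu b_0\ot\cdots\ot\nu b_i\ot f\ot b_{i+1}\ot\cdots\ot b_{s+1}.
\]
In bracket notation,
\begin{equation}\label{hform}
h[\lambda_1|\cdots|\lambda_s]=\sum_{i=0}^s\sum_{j=0}^n(-1)^i[\alpha^n\lambda_1|\cdots|\alpha^n\lambda_i|f_j]\cdot x^j[\lambda_{i+1}|\cdots|\lambda_s].
\end{equation}
Both $x$ and $h$ preserve $R'$, and coefficients $f_j$ lying in $k$ contribute nothing to \eqref{hform}.

\begin{lem}\label{homotopy}
The map $h$ is right $A$-linear and, as operators on $R$,
\[
hb=\nu(b)h\quad(b\in B),\qquad h^2=0,\qquad \partial h+h\partial=f.
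\]
In particular $h$ commutes with $x$ and with each $f_i$.
\end{lem}

\begin{proof}
Linearity and the first equality are clear. As $\nu(f)=f$, we have $h_ih_j=h_{j+1}h_i$ for $i\le j$, and so $h^2=0$. Write $\partial=\sum(-1)^j\partial_j$. Then $\partial_jh_i=h_{i-1}\partial_j$ for $j<i$, and $\partial_jh_i=h_i\partial_{j-1}$ for $j>i+1$. The relation $fb=\nu(b)f$ gives $\partial_{i+1}h_i=\partial_{i+1}h_{i+1}$ for $i<s$. The only terms of $\partial h+h\partial$ that remain are $\partial_0h_0=f$ and $\partial_{s+1}h_s=0$.
\end{proof}

\begin{teo}\label{resolution}
Let $P=\bigoplus_{r,s}A\ot_BF_r\ot_BR_s$, graded by $r+s$, and let $D$ be the $A$-bimodule map
\[
D(e_r\ot y)=de_r\ot y+(-1)^r\bigl(e_r\ot\partial y+e_{r-2}\ot hy\bigr).
\]
Then $(P,D)$ is a $k$-split resolution of the bimodule $A$, whose $(r,s)$ term is $A\ot\overline K^{\ot s}\ot A$.
\end{teo}

\begin{proof}
The last summand is well defined because $\alpha_r=\alpha_{r-2}\alpha^n$. In $D^2$ the terms mixing $d$ with $\partial$ or $h$ cancel, since $\partial$ and $h$ commute with $x$. By Lemmas~\ref{basic} and~\ref{homotopy},
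\begin{equation}\label{square}
D^2(e_r\ot y)=(fe_{r-2}-e_{r-2}f)\ot y+e_{r-2}\ot fy=fe_{r-2}\ot y,
\end{equation}
which is zero in $P$.

Let $\overline F=A\ot_BF\ot_BA$. As $A$ is a free left $K$-module, $\varepsilon$ is a homotopy equivalence of complexes of left $K$-modules. Filtering the cone of $1\ot\varepsilon\colon P\to\overline F$ by $r$, we see that this map is a homotopy equivalence of complexes of left $A$-modules.

Finally, the contraction of \cite[Theorem 2.1]{FGG} still works for $\overline F\to A$. The module $\overline F_r$ has the left $A$-basis $e_rx^i$, $0\le i<n$. Put $\varsigma(1)=e_0$ and
\[
\varsigma(e_{2m}x^i)=-\sum_{j+l=i-1}x^je_{2m+1}x^l,\qquad
\varsigma(e_{2m+1}x^i)=\begin{cases}e_{2m+2}&\text{if }i=n-1,\\0&\text{otherwise.}\end{cases}
\]
Then $d\varsigma(e_{2m}x^i)=e_{2m}x^i-x^ie_{2m}$. Also $\varsigma d(e_{2m}x^i)=x^ie_{2m}$, because $de_{2m}$ commutes with $x$ in $\overline F$. Moreover $\varsigma d(e_{2m+1}x^i)$ equals $e_{2m+1}x^i$ for $i<n-1$, and $e_{2m+1}x^{n-1}-T(e_{2m+1})$ for $i=n-1$. So $d\varsigma+\varsigma d=\id$.
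\end{proof}

\section{Hochschild cohomology of monogenic extensions}

For an $A$-bimodule $M$, put $C^{rs}(M)=\Hom_k(\overline K^{\ot s},M)$. We identify $\phi\in C^{rs}(M)$ with the right $A$-linear map $\phi\colon R_s\to M$ that extends it and satisfies $\phi\lambda=\alpha_r(\lambda)\phi$. Products such as $x\phi$, $\phi x$ and $\phi h$ are compositions of operators, made explicit by \eqref{xact} and \eqref{hform}. Put
\[
\nabla\phi=x\phi-\phi x\quad\text{for $r$ even},\qquad\nabla\phi=T(\phi)\quad\text{for $r$ odd}.
\]

\begin{teo}\label{complex}
$\H^*(A,M)$ is the cohomology of $\bigoplus_{r,s}C^{rs}(M)$ with the differential
\[
\sD\phi=\nabla\phi+(-1)^r(\phi\partial+\phi h),
\]
whose three terms lie in $C^{r+1,s}$, $C^{r,s+1}$ and $C^{r+2,s-1}$. Column $r$ is the normalized Hochschild complex of $K$ with coefficients in $M$, the left action being twisted by $\alpha_r$. The projection onto column $0$ induces the restriction $\H^*(A,M)\to\H^*(K,M)$.
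\end{teo}

\begin{proof}
Apply $\Hom_{A^e}(-,M)$ to $P$. For the last assertion, column $0$ of $P$ is a subcomplex of the normalized bar resolution of $A$, and this inclusion extends to a comparison map defined on $P$.
\end{proof}

\subsection{Cup product}

Let $\mathcal E_r$ be the set of right $A$-linear maps $U\colon R\to R$ with $U\lambda=\alpha_r(\lambda)U$ for all $\lambda\in K$. Such a map is determined by its values on brackets. For $\psi\in C^{rs}(A)$ and $U\in\mathcal E_r$, define $\widehat\psi,U^\sharp\in\mathcal E_r$ by
\begin{align*}
\widehat\psi[\lambda_1|\cdots|\lambda_{i+s}]&=(-1)^{ri}[\alpha_r\lambda_1|\cdots|\alpha_r\lambda_i]\,\psi(\lambda_{i+1},\dots,\lambda_{i+s}),\\
U^\sharp[\lambda_1|\cdots|\lambda_l]&=\sum_{i=0}^l[\alpha_r\lambda_1|\cdots|\alpha_r\lambda_i]\cdot\sigma U[\lambda_{i+1}|\cdots|\lambda_l],
\end{align*}
with $\widehat\psi=0$ in degrees below $s$. Given a homogeneous cochain $\psi=(\psi_r)$, with $\psi_r$ in column $r$, put
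\[
\Psi_r=\widehat\psi_r\quad\text{for $r$ odd},\qquad\Psi_r=\widehat\psi_r+T(\widehat\psi_{r-1})^\sharp\quad\text{for $r$ even}.
\]
If $f_1,\dots,f_{n-1}\in k$, then $T(\widehat\psi_{r-1})$ preserves $R'$, and so $\Psi_r=\widehat\psi_r$ for all $r$.

\begin{teo}\label{cup}
The cup product of the classes of two cocycles $\phi$ and $\psi$ is the class of $\phi\bullet\psi$, where
\[
(\phi\bullet\psi)_r=\sum_{\substack{i+j=r\\ ij\ \mathrm{even}}}\phi_i\Psi_j+\sum_{\substack{i+j=r\\ ij\ \mathrm{odd}}}T(\phi_i,\Psi_j).
\]
\end{teo}

\begin{proof}
On families $U=(U_r)$ with $U_r\in\mathcal E_r$, consider the operators
\[
(\sD U)_r=\nabla U_{r-1}+(-1)^r(U_r\partial+U_{r-2}h),\qquad(\sD'U)_r=\partial U_r+hU_{r-2}.
\]
They commute, because $\partial$ and $h$ commute with $x$ and the $f_i$. By \eqref{square} and Lemma~\ref{homotopy}, $(\sD^2U)_r=fU_{r-2}=(\sD'^2U)_r$. Hence $E=\sD'\Psi-\sD\Psi$ satisfies $\sD'E+\sD E=0$. Also $\varepsilon E=-\sD\psi=0$, since $\varepsilon\Psi_r=\psi_r$.

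We claim that each $E_r$ preserves $R'$. Write $\equiv$ for congruence modulo $R'$. We have $\partial[\lambda|\bl]\equiv\lambda[\bl]$ and $\partial\sigma y\equiv y$. The maps $\widehat\psi_r$ and $U^\sharp$ preserve $R'$, and their definitions give
\begin{alignat*}{2}
\partial\widehat\psi_r[\lambda|\bl]&\equiv(-1)^r\alpha_r(\lambda)\widehat\psi_r[\bl],&\qquad\widehat\psi_r\partial[\lambda|\bl]&\equiv\alpha_r(\lambda)\widehat\psi_r[\bl],\\
\partial U^\sharp[\lambda|\bl]&\equiv U[\lambda|\bl]+\alpha_r(\lambda)U^\sharp[\bl],&\qquad U^\sharp\partial[\lambda|\bl]&\equiv\alpha_r(\lambda)U^\sharp[\bl].
\end{alignat*}
On the empty bracket, $\partial\widehat\psi_r[\,]=0$ and $\partial U^\sharp[\,]\equiv U[\,]$. So $\partial\widehat\psi_r-(-1)^r\widehat\psi_r\partial$ and $\partial U^\sharp-U^\sharp\partial-U$ preserve $R'$. For even $r$, take $U=T(\widehat\psi_{r-1})=\nabla\Psi_{r-1}$. The remaining terms of $E_r$, for either parity, are composites of $x$, $h$ and the $\Psi_j$. This proves the claim.

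Now $E=0$. Indeed, if $E_j=0$ for all $j<r$, then $\partial E_r=-(-1)^rE_r\partial$. If $E_r$ vanishes on $R_{s-1}$, then $E_r(R'_s)$ lies in $R'$ and is killed by $\partial$ and $\varepsilon$. It is zero by \eqref{inj}, and so $E_r$ vanishes on $R_s$.

Regard $U_j\in\mathcal E_j$ as the bimodule map $F_j\ot_BR\to R$ sending $e_j\ot y$ to $U_j(y)$. Define the bimodule map $\widetilde\Psi\colon P\to P$ by
\[
\widetilde\Psi(e_r\ot y)=\sum_{i+j=r}(1\ot\Psi_j)(\Delta_{ij}e_r\ot y).
\]
The formula for $\Delta_{ij}$ depends only on the parities of $i$ and $j$, and $h$ commutes with $x$. So, with $j=r-i$, the components of $D\widetilde\Psi(e_r\ot y)$ and $\widetilde\Psi D(e_r\ot y)$ in column $i$ are respectively
\begin{align*}
&(d\ot\Psi_{j-1})(\Delta_{i+1,j-1}e_r\ot y)+(-1)^i\bigl(1\ot(\sD'\Psi)_j\bigr)(\Delta_{ij}e_r\ot y),\\
&(d\ot\Psi_{j-1})(\Delta_{i+1,j-1}e_r\ot y)+(-1)^i\bigl(1\ot(\sD\Psi)_j\bigr)(\Delta_{ij}e_r\ot y),
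\end{align*}
where the second line uses \eqref{diag}. They agree because $E=0$. Thus $\widetilde\Psi$ is a chain map, and it lifts $\psi$ because $\Delta_{0r}e_r=e_0e_r$. The Yoneda product, which is the cup product, is therefore represented by $\phi\widetilde\Psi=\phi\bullet\psi$.
\end{proof}

The elements of row $0$ killed by $\phi\mapsto\phi\partial$ form a subcomplex, which is quasi-isomorphic to the whole complex when $K$ is separable. For $\delta=0$ this subcomplex and its product are those of \cite[Theorems 3.1 and 3.2]{FGG}.

\subsection{Explicit computations}

Let $S$ be an algebra and $c\in\Z(S)$. On the algebra $C^*(S,S)$ of normalized cochains, the Hochschild coboundary $\hb$ and the operator
\[
(\iota_c\phi)(\lambda_1,\dots,\lambda_{s-1})=\sum_{i=0}^{s-1}(-1)^i\phi(\lambda_1,\dots,\lambda_i,c,\lambda_{i+1},\dots,\lambda_{s-1})
\]
are anticommuting derivations of square zero. Adjoin a central variable $t$ of degree $2$ and a graded-central variable $\xi$ of degree $1$ with $\xi^2=0$. We obtain a differential graded algebra
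\[
\LL(S,c)=C^*(S,S)[t]\ot\Lambda(\xi),\qquad\sd\phi=\hb\phi-t\,\iota_c\phi,\quad\sd t=0,\quad\sd\xi=ct.
\]

\begin{teo}\label{root}
Assume that $\delta=0$, that $\alpha^n=\id$, and that some $u\in\Z(K)$ has $u-\alpha^i(u)$ invertible for $0<i<n$. Let $S=\ker(\alpha-\id)$. Then $f=x^n-c$ with $c\in S\cap\Z(K)$, and
\[
\HH^*(A)\cong\H^*(\LL(S,c))
\]
as graded algebras.
\end{teo}

\begin{proof}
From $fu=uf$ we get $f_i(\alpha^i(u)-u)=0$, so $f_i=0$ for $0<i<n$. By \eqref{hyp}, $c=-f_0$ is central and fixed by $\alpha$. We shrink the complex of Theorem~\ref{complex} in three steps.

\emph{Step 1.} Give a cochain in column $r$ with values in $Kx^i$ the weight $i-w(r)$ modulo $n$. The differential preserves weights and $\bullet$ adds them. On the twisted bimodule $Kx^i$, the left and right actions of $u$ are left multiplication by $\alpha_r(u)$ and by $\alpha^i(u)$. The two actions of a central element agree on Hochschild cohomology, and in nonzero weight their difference is invertible. So the columns are acyclic in nonzero weight. We may therefore keep only the part $X$ of weight zero, whose columns are alternately $C^*(K,K)$ and $C^*(K,Kx)$. The twisted bimodule $Kx$ is isomorphic to $K$ via $\lambda\mapsto x\lambda$.

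\emph{Step 2.} By Vandermonde's determinant, for each $\lambda\in K$ the system
\[
\alpha^j(\lambda)=\sum_{i<n}s_i\,\alpha^j(u)^i\qquad(j\in\mathbb Z/n)
\]
has a unique solution, and uniqueness forces $s_i\in S$. Hence $K\cong S[Y]/\cl g$, with $g=\prod_j(Y-\alpha^j(u))\in\Z(S)[Y]$. Apply Theorem~\ref{complex} to this monogenic extension of $S$, with coefficients in $K$. On odd columns $\nabla$ is multiplication by the unit $g'(u)$, so the columns $r\ge1$ form an acyclic subcomplex. Thus the restriction $\H^*(K,K)\to\H^*(S,K)$ is bijective.

Since $\alpha$ fixes $S$ and $c\in S$, the formulas for $\sD$ and $\bullet$ make sense on the sum $X'$ of the columns $C^*(S,K)$ and $C^*(S,Kx)$. Restriction $X\to X'$ respects both operations and is a surjective quasi-isomorphism. In particular every cocycle of $X'$ lifts to a cocycle of $X$. So $\bullet$ on $X'$ computes the ring $\HH^*(A)$.

\emph{Step 3.} Let $\tr=\sum_{j<n}\alpha^j$ and $\omega=u^{n-1}/g'(u)$. By Lagrange interpolation, $\tr(\omega)=1$. For $\phi\in C^*(S,K)$ we have
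\[
\nabla\phi=(\alpha\phi-\phi)x,\qquad\nabla(\phi x)=c\,\tr(\phi),\qquad\phi h=-\iota_c\phi.
\]
So we obtain an embedding of complexes $\LL(S,c)\to X'$ by sending $\phi t^m$ to $\phi$ in column $2m$, and $\xi\phi t^m$ to $\omega x\phi$ in column $2m+1$. By the additive form of Hilbert's Theorem 90, $\alpha-\id\colon K/S\to K/S\omega$ is bijective. Hence, in the quotient complex, $\nabla$ maps column $2m$ bijectively onto column $2m+1$, and the quotient is acyclic.

On $\LL(S,c)$ the product $\bullet$ is the given one, except that
\[
(\xi\phi)\bullet(\xi\psi)=(-1)^{|\phi|}\kappa\,ct\,\phi\psi,\qquad\kappa=\sum_{0\le i<j<n}\alpha^i(\omega)\alpha^j(\omega)\in\Z(S).
\]
If $\phi_0+\xi\phi$ and $\psi_0+\xi\psi$ are cocycles, then $\sd\phi=\sd\psi=0$. The extra term is then $\pm\sd(\xi\kappa\phi\psi)$, so the two products agree in cohomology.
\end{proof}

The answer does not depend on $n$. A geometric analogue is the invariance of logarithmic Hochschild homology under root stacks \cite{HHL}.

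\section{Cohomology of some extensions of a group algebra}

From now on $k$ is a field and $G$, $N$ are finite groups. The group acts on its group algebra by conjugation. We identify Hochschild cochains $\phi$ of a group algebra with normalized group cochains $\varphi$ through
\begin{equation}\label{groupcochains}
\phi(y_1,\dots,y_s)=\varphi(y_1,\dots,y_s)\,y_1\cdots y_s.
\end{equation}
This gives the usual ring isomorphism $\HH^*(k[N])\cong\H^*(N,k[N])$; see \cite{SW} for the structure of this ring.

\subsection{The relation $x^n=0$}

Let $\chi\colon G\to k^\times$ be a character with kernel $N$, let $\alpha(g)=\chi(g)g$, and let $A=k[G][x,\alpha]/\cl{x^n}$ with $n\ge2$. Let $V$ be the complex with $V^r=A$, differential $\nabla$, and action $g\cdot v=\chi(g)^{w(r)}gvg^{-1}$. Multiply $v\in V^i$ and $v'\in V^j$ as $vv'$ if $ij$ is even and as $T(v,v')$ otherwise. By \eqref{diag}, $W=\H^*(V)$ inherits a product.

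\begin{teo}\label{nil}
$\HH^*(A)\cong\H^*(G,W)$ as graded algebras. Moreover:
\begin{enumerate}
\item If $\chi(g_1)$ has order $n$ for some central $g_1\in G$, then
\[
\HH^*(A)\cong\bigl(\HH^*(k[N])[t]\bigr)^{G/N}\ot\Lambda(\xi),
\]
where $|t|=2$, $|\xi|=1$ and $g\cdot t=\chi(g)^nt$.
\item If $n=p$ is the characteristic of $k$, then
\[
W=\frac{k[N][x,\eta,t]}{\cl{x^p,\ \eta^2-\binom p2x^{p-2}t}}\oplus J,\qquad J=\bigoplus_{g\notin N}k\,gx^{p-1}.
\]
Here $x,\eta,t$ have degrees $0,1,2$, and $G$ acts on them by $\chi^{-1},\chi,\chi^p$. The ideal $J$ lies in degree $0$ and is annihilated by $J$, $x$, $\eta$ and $t$.
\end{enumerate}
\end{teo}

\begin{proof}
Here $h=0$. Under \eqref{groupcochains}, $\phi x$ corresponds to $\varphi x$, because $xg=\chi(g)gx$. So the complex of Theorem~\ref{complex} is the total complex of $C^*(G,V)$. For the same reason, $\bullet$ is the cup product of group cochains associated with the product of $V$, with the sign $(-1)^{js}$ for factors of bidegrees $(i,s)$ and $(j,s')$.

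Put $\zeta=\chi(g)$. In even and odd degrees respectively,
\[
\nabla(gx^i)=(\zeta-1)gx^{i+1},\qquad\nabla(gx^i)=(1+\zeta+\dots+\zeta^{n-1})gx^{i+n-1}.
\]
Hence $W$ is identified with the span of the basis elements $gx^i$ that are cocycles but not coboundaries, and the other basis elements span a contractible complex of $G$-modules. So $\HH^*(A)\cong\H^*(G,W)$. Projecting the product of two $W$-valued cocycles to $W$ shows that this isomorphism is multiplicative.

In case (1), $g_1$ acts on $gx^i\in V^r$ by $\chi(g_1)^{w(r)-i}$. A central element acts trivially on group cohomology, so only the part of $W$ fixed by $g_1$ contributes. This part is $k[N][t]\ot\Lambda(\xi)$, where $t=1\in V^2$ and $\xi=x\in V^1$; note that $T(x,x)=\binom n2x^n=0$. Finally, $|G/N|$ is invertible in $k$.

In case (2), $\nabla(gx^i)=0$ for $g\in N$. For $g\notin N$ both scalars above are nonzero, so only $gx^{p-1}\in V^0$ survives. Take $\eta=1\in V^1$ and $t=1\in V^2$, and note that $T(1,1)=\binom p2x^{p-2}$.
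\end{proof}

\subsection{The relation $x^n=\beta(z-1)$}

Let $A$ be as in Theorem~\ref{root}, with $S=k[N]$ and $c=\beta(z-1)$, where $z\in N$ is central and $\beta\in k^\times$. If $M$ is an $N$-module on which $z$ acts trivially, put
\[
C_z(N,M)=\bigl(C^*(N,M)[t],\ \hb-t\,\iota_z\bigr),
\]
where $\iota_z$ is given on group cochains by the same formula as before. Under \eqref{groupcochains}, $\iota_c$ becomes $\beta z\iota_z$. Taking $\beta zt$ and $z\xi$ as new generators, again called $t$ and $\xi$, we obtain an isomorphism of algebras
\begin{equation}\label{model}
\HH^*(A)\cong\H^*\bigl(C_z(N,k[N])\ot\Lambda(\xi)\bigr),\qquad\sd\xi=(z-1)t.
\end{equation}

For the rest of this section, $k$ has characteristic $p>0$. For a subgroup $C\subseteq N$ containing $z$, consider the discrete group
\[
\widehat C=(C\times\mathbb Q)/\cl{(z,1)}.
\]
It is a central product of $C$ with a copy of $\mathbb Q/\mathbb Z$, and it acts on $M$ through $C/\cl z$. Let $\ell(y,q)=\lfloor q\rfloor$. Then $\hb\ell$ is inflated from a cocycle of $\widehat N$. Its class $\tau\in\H^2(\widehat N,k)$ is, up to sign, that of the extension $\mathbb Z\to N\times\mathbb Q\to\widehat N$.

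\begin{lem}\label{hat}
There is a natural isomorphism $\H^*(C_z(N,M))\cong\H^*(\widehat N,M)$. It respects cup products and sends $t$ to $\tau$.
\end{lem}

\begin{proof}
Put $\Gamma=N\times\mathbb Q$ and $\tilde z=(z,1)$. Inflation gives chain maps, compatible with products,
\[
C_z(N,M)\longrightarrow C_{\tilde z}(\Gamma,M)\longleftarrow C^*(\widehat N,M).
\]
The first is a quasi-isomorphism, as one sees by filtering by powers of $t$, because $\H_i(\mathbb Q,\mathbb F_p)=0$ for $i>0$.

For the second, let $Q^0=k[\widehat N]\ot_{k[\Gamma]}\mathrm{Bar}(\Gamma)$. The middle complex is $\Hom_{\widehat N}(Q,M)$, where $Q$ is the sum of copies of $Q^0$ shifted by $2m$, $m\ge0$, each linked to the previous one by insertion of $\tilde z$. The homology of $Q^0$ is that of the infinite cyclic group $\cl{\tilde z}$. It has the basis $[\,]$, $[\tilde z]$, and insertion sends the first element to the second. So $Q$ is a free resolution of $k$ over $k[\widehat N]$, and the second map is induced by a comparison map $Q\to\mathrm{Bar}(\widehat N)$. Finally, $\sd\ell=\hb\ell-t$.
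\end{proof}

For $g\in N$, let $C_g$ be its centralizer, and let $m_g\ge1$ be least such that $gz^{m_g}$ is conjugate to $g$. Choose $y_g\in N$ with $y_ggy_g^{-1}=gz^{m_g}$. Then $y_g$ normalizes $C_g$, and we put
\[
\theta_g^i=\tau\cdot(y_g^*-1)\colon\H^i(\widehat C_g,k)\to\H^{i+2}(\widehat C_g,k).
\]

\begin{teo}\label{groups}
Let $\mathcal R^*=\H^*(\widehat N,k[N])$. There is a long exact sequence
\[
\cdots\to\mathcal R^{i-2}\xrightarrow{(z-1)\tau}\mathcal R^i\to\HH^i(A)\to\mathcal R^{i-1}\xrightarrow{(z-1)\tau}\mathcal R^{i+1}\to\cdots,
\]
in which $\mathcal R^*\to\HH^*(A)$ is a ring map. Moreover,
\[
\HH^i(A)\cong\bigoplus_g\Bigl(\H^i(C_g,k)^{m_g-1}\oplus\coker\theta_g^{i-2}\oplus\ker\theta_g^{i-1}\Bigr),
\]
where $g$ runs over lifts of representatives of the conjugacy classes of $N/\cl z$.
\end{teo}

\begin{proof}
The complex in \eqref{model} is the cone of $(z-1)t$ on its subalgebra $C_z(N,k[N])$. With Lemma~\ref{hat}, this gives the sequence.

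Let $U_g$ be the span of the conjugacy class of $g$, and let $\rho$ be multiplication by $z^{m_g}$ on $U_g$. Then $k[N]=\bigoplus_g\bigoplus_{j<m_g}z^jU_g$. On the summand $U_g^{m_g}$, the element $z$ acts by the companion matrix of $Y^{m_g}-\rho$. Elementary row and column operations over $k[\rho]$ turn $z-1$ into $\mathrm{diag}(1,\dots,1,\rho-1)$. So this summand contributes $m_g-1$ cones of $t$ and one cone of $t(\rho-1)$, all taken on $C_z(N,U_g)$.

The map $t$ is injective with cokernel $C^*(N,U_g)$, whose cohomology is $\H^*(C_g,k)$ by Shapiro's lemma. Likewise $\H^*(\widehat N,U_g)=\H^*(\widehat C_g,k)$, and $\rho$ acts there as $(y_g^*)^{\pm1}$. The sign of the exponent affects neither the kernel nor the image of $\tau(\rho-1)$.
\end{proof}

If $N$ is abelian, then $\widehat N\cong\mathbb Q/\mathbb Z\times N/\cl z$, and so $\mathcal R^*=k[N]\ot\H^*(N/\cl z,k)[v]$ with $|v|=2$. Below, $\mathcal R^*[\zeta]$ is obtained by adjoining an element of degree $1$ that commutes with $\mathcal R^*$ in the graded sense.

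\begin{coro}\label{abelian}
Assume that $N$ is abelian.
\begin{enumerate}
\item If $z$ is a $p$-th power in $N$, then
\[
\HH^*(A)\cong\mathcal R^*[\zeta]/\cl{(z-1)\tau,\ (z-1)\zeta,\ \zeta^2}.
\]
\item Otherwise, choose a homomorphism $\upsilon\colon N\to k$ with $\upsilon(z)=1$, and let $\vartheta$ be the class of $\upsilon\smile\upsilon$ in $C_z(N,k)$. Then
\[
\HH^*(A)\cong\mathcal R^*[\zeta]/\cl{\zeta^2-(z-1)^2\vartheta},
\]
and $\vartheta=0$ if $p$ is odd.
\end{enumerate}
\end{coro}

\begin{proof}
The element $t$ is a coboundary in $C_z(N,k)$ exactly when a homomorphism $\upsilon$ as in (2) exists, that is, when $z$ is not a $p$-th power.

In case (1), therefore, $\tau\ne0$. The ring $\H^*(\widehat N,k)$ is free over the polynomial ring generated by the reductions of integral classes of degree $2$, and $\tau$ is such a reduction. So $\tau$ is not a zero divisor. The kernel of $(z-1)\tau$ is then generated by the sum $\Sigma$ of the elements of $\cl z$, and it is isomorphic to $\mathcal R^*/\cl{z-1}$. The cocycle $\zeta=\xi\Sigma$ satisfies the stated relations, and the exact sequence shows that there are no others.

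In case (2), $\tau=0$ and $\sd\upsilon=-t$. So $\zeta=\xi+(z-1)\upsilon$ is a cocycle, and $1,\zeta$ is an $\mathcal R^*$-basis of $\HH^*(A)$. We have $\zeta^2=(z-1)^2\,\upsilon\smile\upsilon$. For odd $p$, $\upsilon\smile\upsilon=-\sd\binom\upsilon2$.
\end{proof}

\section{An application}

Let $k$ be algebraically closed of characteristic $p>0$. Let $A$ be a finite-dimensional pointed Hopf algebra of rank one, generated by the first term of its coradical filtration, with group of grouplike elements $G$. We use Scherotzke's classification \cite{Sc}, in the form given in \cite[Propositions 2.5 and 2.6, Theorem 2.7 and Corollary 2.9]{WYC}. It says that $A=k[G][x,\alpha,\delta]/\cl f$, with left $k[G]$-basis $\{x^i:i<\deg f\}$ and
\[
\alpha(g)=\chi(g)g,\qquad\delta(g)=\gamma(g)(1-g_1)g.
\]
Here $g_1\in G$ is central, $\chi$ is a character, $\gamma\colon G\to k$ satisfies $\gamma(gg')=\gamma(g)+\chi(g)\gamma(g')$, and one of the following holds, for some $\beta,\beta'\in k$.
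\begin{enumerate}
\item[(I)] $\chi(g_1)$ has order $n\ge2$, $\gamma=0$ and $f=x^n-\beta(g_1^n-1)$. If $f\ne x^n$, then $\chi^n=1$.
\item[(II)] $\chi(g_1)=1$, $\gamma(g_1)=0$ and $f=x^p-\beta'x-\beta(g_1^p-1)$. If $\beta'\ne0$, then $g_1^p=g_1$.
\item[(III)] $\chi(g_1)=1$, $\gamma(g_1)=1$ and $f=x^p-x-\beta(g_1^p-1)$.
\end{enumerate}
In each case $\cl f=Bf$, and all coefficients of $f$ except $f_0$ lie in $k$. So \eqref{hyp} holds, and Theorems~\ref{complex} and~\ref{cup} apply with $\Psi_r=\widehat\psi_r$.

In type (II) with $\beta'=0$, the elements $x$ and $g_1$ commute. Replacing $x$ by $x-\beta^{1/p}(g_1-1)$, and changing $\gamma$ accordingly, we may assume that $f=x^p$. Then $0=g^{-1}x^pg=\gamma(g)^p(1-g_1^p)$. So either $\delta=0$ or $g_1$ has order $p$.

\begin{teo}\label{hopf}
The ring $\HH^*(A)$ is as follows.
\begin{enumerate}
\item In type \textup{(I)} with $f=x^n$, it is given by Theorem~\ref{nil}(1).
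\item In type \textup{(I)} with $f\ne x^n$, it is given by \eqref{model} and Theorem~\ref{groups}, with $N=\ker\chi$ and $z=g_1^n$.
\item In type \textup{(III)}, it is given by \eqref{model} and Theorem~\ref{groups}, with $N=\ker(\pi\gamma)$ and $z=g_1^{-p}$. Here $\pi\colon k\to\mathbb F_p$ is any additive map with $\pi(1)=1$.
\item In type \textup{(II)} with $\beta'\ne0$, it is $\prod_\omega\HH^*\bigl(k[G_\omega]/\cl{g_1-\omega(g_1)}\bigr)$. Here $\omega$ runs over representatives of the $G$-orbits of characters of the subalgebra $k[g_1,x]$, and $G_\omega$ is the stabilizer.
\item In type \textup{(II)} with $f=x^p$ and $\delta=0$, it is given by Theorem~\ref{nil}(2).
\item In type \textup{(II)} with $f=x^p$ and $\delta\ne0$, it is the cohomology of the double complex $\bigl(C^{rs}(A),\ \nabla+(-1)^r\hb\bigr)$ with the product $\bullet$, where
\begin{multline*}
\qquad(\phi x)(y_1,\dots,y_s)=\chi(y_1\cdots y_s)\,\phi(y_1,\dots,y_s)\,x\\
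+\sum_{i=1}^s\chi(y_1\cdots y_{i-1})\gamma(y_i)\,\phi(y_1,\dots,(1-g_1)y_i,\dots,y_s).
\end{multline*}
\end{enumerate}
The isomorphism in \textup{(1)}, and \eqref{model} in \textup{(2)}, hold over any field.
\end{teo}

\begin{proof}
Items (1) and (5) are instances of Theorem~\ref{nil}. Item (6) follows from \eqref{xact}, since $h=0$. For (2), apply Theorem~\ref{root} with $u=g_1$, noting that $S=k[N]$.

In (4), the algebra $k[g_1,x]$ is commutative and separable, and $A$ is free over it on coset representatives of $\cl{g_1}$ in $G$. Let $e_\omega$ be its primitive idempotents, which $G$ permutes by conjugation. The sum of one $e_\omega$ from each orbit is a full idempotent. We have $e_\omega Ae_{\omega'}=0$ for distinct orbits, and $e_\omega Ae_\omega\cong k[G_\omega]/\cl{g_1-\omega(g_1)}$. Morita invariance gives the result.

It remains to prove (3). The equality $\gamma(gg_1)=\gamma(g_1g)$ gives $\chi=1$, so $\gamma$ is additive and $f$ is central. Put $y=1-g_1$. For $g\in G$ and $s=\gamma(g)$ we have $g^{-1}xg=x+sy$, and Jacobson's formula gives
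\[
0=g^{-1}fg-f=s^py^p+s\bigl(\delta^{p-1}(y)-y\bigr).
\]
Comparing with the case $g=g_1$, we get $(s^p-s)y^p=0$. So $\gamma(G)=\mathbb F_p$ or $g_1^p=1$. In both cases $N$ has index $p$, $G=N\cl{g_1}$ and $g_1^p\in N$.

Put $g_1^s=\sum_{j<p}\binom sj(g_1-1)^j$ for $s\in k$, and define $\Theta\colon k[N]\to k[G]$ by $\Theta(g)=g\,g_1^{-\gamma(g)}$. If $\gamma(G)=\mathbb F_p$, this is the inclusion. If $g_1^p=1$, then $g_1^sg_1^{s'}=g_1^{s+s'}$ and $\delta(g_1^s)=sy\,g_1^s$, and $\Theta$ extends to an automorphism of $k[G]=k[N]\ot k[\cl{g_1}]$ fixing $g_1$. In either case $S=\Theta(k[N])$ is a copy of $k[N]$ that commutes with $x$ and generates $k[G]$ together with $g_1^{-1}$. Also $\Theta(z)=z$.

The element $v=1-g_1^{-1}$ commutes with $S$ and satisfies $vx=(x+1)v$ and $v^p=1-z$. Let
\[
K'=S[Y]/\cl{Y^p-Y-\beta(g_1^p-1)},
\]
and let $\alpha'$ be its $S$-linear automorphism $Y\mapsto Y+1$. Sending $Y$ to $x$ gives a surjection
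\[
K'[v,\alpha']/\cl{v^p-(1-z)}\to A.
\]
It is bijective, since both sides have dimension $p|G|$. Now apply Theorem~\ref{root} to this presentation, with $u=Y$. The fixed ring of $\alpha'$ is $S$, and $c=-(z-1)$.
\end{proof}

\section{A final example}

Let $k$ be algebraically closed of characteristic $2$, and let $N$ be the quaternion group of order $8$, with central involution $z$. Take $n\ge3$ odd and $G=N\times\mathbb Z/n$. Let $\chi$ have kernel $N$, let $g_1=(z,1)$, and impose $x^n=g_1^n-1=z-1$. We use Theorem~\ref{groups} to find $\sum_i\dim\HH^i(A)s^i$.

Recall that $\H^*(N,k)$ has Poincar\'e series $P_N=(1+2s+2s^2+s^3)/(1-s^4)$. It is generated by classes of degree $1$ and by the second Chern class of the two-dimensional irreducible complex representation $\varrho$. The former extend to $\widehat N$ because they vanish on $z$. The latter extends through $(y,q)\mapsto e^{\pi\sqrt{-1}q}\varrho(y)$. So restriction from $\widehat N$ to $N$ is onto. By Lemma~\ref{hat}, multiplication by $\tau$ is then injective with cokernel $\H^*(N,k)$, and $\widehat N$ has series $P_N/(1-s^2)$. For $g=1$ we have $m_g=2$ and $\theta_g=0$, so the contribution is
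\[
P_N+(1+s)\frac{P_N}{1-s^2}=\frac{2+3s+2s^2-s^4}{(1-s)(1-s^4)}.
\]

For each of the other three classes of $N/\cl z$, the group $C_g$ is cyclic of order $4$ and $m_g=1$. The extension of $\varrho$ splits on $\widehat C_g$ into two characters, which $y_g$ exchanges. Their quotient has order $2$, and their product is $e^{2\pi\sqrt{-1}q}$. Let $v$ be the Chern class of one of them. Then
\[
\H^*(\widehat C_g,k)=k[u,v],\qquad|u|=1,\qquad y_g^*v=v+u^2,\qquad\tau=u^2.
\]
This ring is free on $1,v$ over $k[u,v(v+u^2)]$. The map $\theta_g$ is linear over that subring, with $\theta_g(1)=0$ and $\theta_g(v)=u^4$. So each of these classes contributes $(1+s+s^2-s^4)/\bigl((1-s)(1-s^4)\bigr)$. Altogether,
\[
\sum_i\dim\HH^i(A)\,s^i=\frac{5+6s+5s^2-4s^4}{(1-s)(1-s^4)}=5+11s+16s^2+16s^3+17s^4+\cdots.
\]

When $|G|$ is invertible in $k$, the algebras $A$ and $A/\cl{g_1^n-1}$ have the same cohomology in positive degrees \cite[Section 5]{FGG}. This fails here: Theorem~\ref{nil}(1) gives $\dim\HH^1(A/\cl{z-1})=8+4=12$, whereas $\dim\HH^1(A)=11$.

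\end{document}
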